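\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{thmUniv}{Theorem}
\renewcommand{\thethmUniv}{\Alph{thmUniv}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fw}{\mathcal{F}}
\newcommand{\pcl}{\mathrm{cl}_{\mathrm{pin}}}
\newcommand{\DC}{\mathbb{DC}}
\newcommand{\pP}{\mathsf{P}}
\newcommand{\pQ}{\mathsf{Q}}
\newcommand{\pR}{\mathsf{R}}
\newcommand{\defn}[1]{\textsl{#1}}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the pinning criterion for indecomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

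\begin{abstract}
A polytope is indecomposable when all its Minkowski summands are homothetic to it. Padrol and Poullot recently unified many sufficient conditions for this property: a framework is indecomposable as soon as it has a dependent set of vertices whose pinning closure is the whole vertex set. We prove their theorem in full generality, in a few lines and directly from the definitions. The proof subtracts a homothety from a deformation and observes that the zero set of the difference is closed under pinning. The same observation gives their bound on the dimension of deformation cones.

As an application, we obtain a short proof of their lower bound on the number of indecomposable deformed permutahedra that are not matroid polytopes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two polytopes $\pQ,\pR\subset\R^d$ add up to their \defn{Minkowski sum} $\pQ+\pR=\{q+r ~;~ q\in\pQ,\ r\in\pR\}$. A \defn{deformation} of a polytope $\pP$ is a summand of some positive dilate of $\pP$. The homothetic copies $\alpha\pP+t$ with $\alpha\geq0$ are always deformations, and $\pP$ is \defn{indecomposable} when there are no others.

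Sufficient conditions for indecomposability go back to Gale~\cite{Gale} and Shephard~\cite{Shephard}. Kallay~\cite{Kallay} moved the question from polytopes to graphs drawn in $\R^d$, or \defn{frameworks}. McMullen~\cite{McMullen} showed that a strongly connected family of indecomposable faces suffices if it touches every facet. Przes{\l}awski and Yost~\cite{PY08,PY16} replaced this family by any indecomposable subgraph, and grew such subgraphs one vertex at a time. Padrol and Poullot gathered criteria of this kind into the main theorem of~\cite{PP}.

\begin{thmUniv}[{\cite[Thm.~A]{PP}}; Theorem~\ref{thm:main} below]\label{thm:A}
A framework $\fw=(V,E,\phi)$ that has a dependent set of vertices $S$ with $\pcl(S)=V$ is indecomposable.
\end{thmUniv}

The definitions are recalled in Section~\ref{ssec:prelim}. Informally:
\begin{itemize}
\item A set $S$ is \defn{dependent} if every deformation scales all the differences between its points by the same factor. The vertices of a triangle are an example.
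\item A vertex is \defn{pinned} from $S$ if it is linked to $S$ by connected subgraphs whose linear directions have only $0$ in common. Two non-parallel edges ending in $S$ are an example.
\item The \defn{pinning closure} $\pcl(S)$ is obtained by adding pinned vertices for as long as possible.
\end{itemize}

The proof in~\cite{PP}, which is the only one we know, shows that a dependent set stays dependent each time a pinned vertex is added. It then passes from the dependence of $V$ to indecomposability through the graph of edge dependencies and an isomorphism of deformation cones. We show that neither step is needed. Given a deformation $\psi$, subtract the homothetic copy of $\phi$ that agrees with it on $S$. The difference vanishes on $S$, its zero set is closed under pinning, and so it vanishes everywhere. The complete argument occupies Section~\ref{ssec:main} and quotes no other result. In Section~\ref{ssec:dim}, it also yields the dimension bound of~\cite[Thm.~2.6.13]{PP}.

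The ingredients have precedents. The geometric reason why pinning works is the one in~\cite[Lem.~2.6.4]{PP}, and our Lemma~\ref{lem:zeros} is a linear form of that statement. Maps that preserve edge directions with coefficients of either sign are the \emph{decomposing functions} of~\cite{PY16} and the \emph{parallel redrawings} of rigidity theory~\cite{SW}. Normalizing such a map by a homothety is a familiar device. The closest instance we know is in Pineda-Villavicencio's work~\cite[Claim~3.2.2]{PV}, where it is combined with the facet equations of one family of polytopes. Our contribution is to notice that a single such normalization proves the general criterion.

Section~\ref{sec:rays} treats the second theorem announced in~\cite{PP}. A \defn{deformed $N$-permutahedron} is a deformation of the convex hull of the permutations of $(1,\dots,N)$. The indecomposable ones, other than points, correspond to the rays of the submodular cone, whose study began with Edmonds~\cite{Edmonds70}.

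\begin{thmUniv}[{\cite[Thm.~B]{PP}}; Corollary~\ref{cor:count} below]\label{thm:B}
Let $N\geq4$. There is a family of at least $(N-1)!/3!$ indecomposable deformed $N$-permutahedra in which no member is normally equivalent to another member or to a matroid polytope.
\end{thmUniv}

The original proof iterates wedges over a truncated zonotope and must tell the resulting polytopes apart. We instead attach one explicit polytope to each loopless matroid of rank at least $3$ on $N-1$ elements, and read the matroid off its vertices. This family has doubly exponential size, although it is asymptotically smaller than the family of $2^{2^{N-2}}$ rays found by Loho, Padrol and Poullot~\cite{LPP}.

\section{The indecomposability criterion}\label{sec:criterion}

\subsection{Preliminaries}\label{ssec:prelim}

This subsection contains only definitions, all taken from~\cite{PP}. Throughout, $d\geq1$.

\subsubsection{Frameworks}

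A \defn{framework} $\fw=(V,E,\phi)$ consists of a finite simple graph $(V,E)$ and a map $\phi\colon V\to\R^d$, $v\mapsto\phi_v$, which need not be injective. A map $\psi\colon V\to\R^d$ is a \defn{deformation} of $\fw$ if every edge $uv\in E$ satisfies
\begin{equation}\label{eq:edge}
\psi_v-\psi_u=\lambda_{uv}(\psi)\,(\phi_v-\phi_u)\qquad\text{for some }\lambda_{uv}(\psi)\geq0.
\end{equation}
The framework is \defn{indecomposable} if its graph is connected and each deformation equals $\alpha\phi+t$ for some $\alpha\geq0$ and $t\in\R^d$.

\subsubsection{Dependent sets of vertices}

A pair of vertices $uv$, adjacent or not, is an \defn{implicit edge} if \eqref{eq:edge} holds for it in every deformation $\psi$. It is \defn{degenerate} if $\phi_u=\phi_v$, and then we set $\lambda_{uv}(\psi)=0$. Otherwise \eqref{eq:edge} determines $\lambda_{uv}(\psi)$. Two non-degenerate implicit edges $e,f$ are \defn{dependent} if $\lambda_e(\psi)=\lambda_f(\psi)$ for every deformation~$\psi$.\footnote{In~\cite{PP}, $\psi$ ranges over the deformations of the framework with all implicit edges added. By the definition of an implicit edge, these are the same maps.} A set $S\subseteq V$ is \defn{dependent} if all its pairs are implicit edges and any two non-degenerate ones are dependent.

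\subsubsection{Pinning closures}

A \defn{flat} is a set $F\subseteq V$ that induces a connected subgraph. Its \defn{direction} is $\dir(F)=\lin\{\phi_v-\phi_u ~;~ u,v\in F\}$. A collection of flats is \defn{grounded} on $S$ if each of its members meets $S$. It \defn{pins} a vertex $v$ if it has a subcollection $\mathcal I$ with
\[
v\in\bigcap_{F\in\mathcal I}F\qquad\text{and}\qquad\bigcap_{F\in\mathcal I}\dir(F)=\{0\}.
\]
Let $S_0=S$, and let $S_{i+1}$ consist of $S_i$ and the vertices pinned by some collection of flats grounded on $S_i$. The \defn{pinning closure} of $S$ is $\pcl(S)=\bigcup_{i\geq0}S_i$.

\subsection{The main indecomposability theorem}\label{ssec:main}

Call $\delta\colon V\to\R^d$ a \defn{parallel redrawing} of $\fw$ if $\delta_v-\delta_u$ is a real multiple of $\phi_v-\phi_u$ for every edge $uv\in E$. Parallel redrawings form a vector space, which contains $\phi$, the constant maps, and all deformations.

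\begin{lemma}\label{lem:zeros}
A parallel redrawing $\delta$ that vanishes on $S$ vanishes on $\pcl(S)$.
\end{lemma}

\begin{proof}
Suppose that $\delta$ vanishes on $S_i$. If a flat $F$ contains a vertex $v$ and some $s\in S_i$, then summing along a path from $s$ to $v$ inside $F$ gives $\delta_v=\delta_v-\delta_s\in\dir(F)$. When $v$ is pinned by flats grounded on~$S_i$, these directions intersect in $\{0\}$, so $\delta_v=0$. Thus $\delta$ vanishes on $S_{i+1}$, and we conclude by induction.
\end{proof}

\begin{theorem}\label{thm:main}
If $S\subseteq V$ is dependent and $\pcl(S)=V$, then $\fw$ is indecomposable.
\end{theorem}

\begin{proof}
Let $\psi$ be a deformation, and let $\alpha\geq0$ be the common value of $\lambda_{uv}(\psi)$ on the non-degenerate pairs of $S$ (take $\alpha=0$ if there are none). Then $\psi_v-\psi_u=\alpha(\phi_v-\phi_u)$ for all $u,v\in S$, both sides being zero for a degenerate pair. So $\psi-\alpha\phi$ is equal to a constant $t$ on $S$. By Lemma~\ref{lem:zeros}, the parallel redrawing $\psi-\alpha\phi-t$ vanishes on $\pcl(S)=V$. That is, $\psi=\alpha\phi+t$.

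Connectivity follows. Indeed, suppose that $u$ and $v$ lie in different components. For any $x\in\R^d$, the map equal to $x$ on the component of $v$ and to $0$ elsewhere is a deformation, so $x=\alpha(\phi_v-\phi_u)$ for some $\alpha\geq0$. But a half-line cannot cover $\R^d$.
\end{proof}

\begin{remark}
The simplification comes from fixing $\alpha$ and $t$ before the induction starts, which is possible because the difference is allowed negative edge coefficients. The induction then carries only the equation $\delta_v=0$. In~\cite{PP} it carries the dependence of $S_i$, a statement about all pairs of vertices in all deformations, by means of Lemmas~2.6.3 and~2.6.4 and Proposition~2.6.5. The conclusion is then drawn from Lemma~2.5.2, which rests on Lemma~2.2.5, Theorem~2.3.2 and Corollary~2.3.3. Those results have other uses there, but the criterion does not require them.
\end{remark}

\subsection{A bound for the dimension of the deformation cone}\label{ssec:dim}

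The \defn{deformation cone} $\DC(\fw)\subseteq\R^E$ is the set of vectors $(\lambda_e(\psi))_{e\in E}$, where $\psi$ ranges over the deformations of $\fw$.

\begin{theorem}[{\cite[Thm.~2.6.13]{PP}}]
Let $X_1,\dots,X_r$ be sets of implicit edges, such that the non-degenerate members of each $X_i$ are pairwise dependent. Suppose that any two vertices of $S$ are joined by a path in $X=X_1\cup\dots\cup X_r$, and that $\pcl(S)=V$. Then $\dim\DC(\fw)\leq r$.
\end{theorem}

\begin{proof}
Let $L$ be the linear span of the deformations. For every implicit edge $uv$, the coefficient $\lambda_{uv}$ extends to a linear form on $L$ with $\delta_v-\delta_u=\lambda_{uv}(\delta)(\phi_v-\phi_u)$. The members of $X$ give at most $r$ distinct non-zero forms, so their common kernel $K$ has codimension at most $r$ in $L$. Every $\delta\in K$ is constant along paths in $X$, hence equal to a constant $t$ on $S$. Lemma~\ref{lem:zeros}, applied to $\delta-t$, shows that $\delta$ is constant on $V$. The linear map $(\lambda_e)_{e\in E}\colon L\to\R^E$ therefore vanishes on $K$ and has rank at most $r$. Its image contains $\DC(\fw)$.
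\end{proof}

\section{Rays of the submodular cone}\label{sec:rays}

\subsection{Prelude: Polytopes and matroids}

Two polytopes are \defn{normally equivalent} if their normal fans coincide. A \defn{matroid polytope} is the convex hull of the indicator vectors of the bases of a matroid. We use three classical facts.
\begin{enumerate}
\item[(F1)] A polytope $\pQ$ is a deformation of $\pP$ if and only if the normal fan of $\pQ$ coarsens that of $\pP$ (\cite{Shephard}, see also~\cite[Sec.~15.1]{Grunbaum}). In particular, a polytope in $\R^N$ is a deformed permutahedron if each chamber $\{c_{\sigma(1)}<\dots<c_{\sigma(N)}\}$ of the braid arrangement lies in the normal cone of one of its vertices.
\item[(F2)] A polytope is indecomposable if and only if the framework formed by its vertices and edges is indecomposable~\cite{Shephard,Kallay}.
\item[(F3)] Give real weights to the elements of a matroid. Scan the elements of positive weight in decreasing order, keeping each one whose addition preserves independence. This greedy algorithm returns an independent set of maximum weight~\cite{Edmonds71}.
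\end{enumerate}

\subsection{Truncated independence polytopes}

Let $N\geq4$ and $n=N-1$. Write $[n]=\{1,\dots,n\}$, and let $e_1,\dots,e_N$ be the standard basis of $\R^N$.

\begin{definition}
For a loopless matroid $M$ on $[n]$, set
\[
\pQ_M=\conv\{x_I ~;~ I\neq\varnothing\text{ independent in }M\},\qquad\text{where } x_I=\sum_{i\in I}(e_i-e_N).
\]
\end{definition}

Deleting the last coordinate identifies $\pQ_M$ affinely with a $0/1$-polytope in $\R^n$, namely the convex hull of the non-zero vertices of the independence polytope of $M$. In particular, every $x_I$ in the definition is a vertex. Adding a last coordinate in this way is the standard lift of a generalized polymatroid, see~\cite{FT,LPP}. For the free matroid, $\pQ_M$ is a translate of a truncated zonotope of a star from~\cite[Sec.~3.3]{PP}, which for $n=3$ is called the \emph{strawberry} there.

\begin{theorem}\label{thm:rays}
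As $M$ ranges over the loopless matroids of rank at least $3$ on $[n]$, the polytopes $\pQ_M$ are indecomposable deformed $N$-permutahedra. None is normally equivalent to another one or to a matroid polytope.
\end{theorem}

\begin{proof}
This is the content of Lemmas~\ref{lem:GP}, \ref{lem:indec} and~\ref{lem:distinct} below.
\end{proof}

\subsubsection{Deformed permutahedra}

\begin{lemma}\label{lem:GP}
The polytope $\pQ_M$ is a deformed $N$-permutahedron.
\end{lemma}

\begin{proof}
Let $c\in\R^N$ have distinct coordinates, and give $i\in[n]$ the weight $c_i-c_N$. Then $\langle c,x_I\rangle$ is the weight of $I$. If some weight is positive, the greedy algorithm finds an optimal $I$ by (F3), and it is non-empty because $M$ has no loops. If all weights are negative, the singleton of largest weight is optimal. In both cases, the optimal vertex obtained depends only on the relative order of $c_1,\dots,c_N$, and (F1) applies.
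\end{proof}

\subsubsection{Indecomposability}

\begin{lemma}\label{lem:indec}
The polytope $\pQ_M$ is indecomposable.
\end{lemma}

\begin{proof}
The set $S=\{x_{\{i\}} ~;~ i\in[n]\}$ is the vertex set of a simplex, the face of $\pQ_M$ that maximizes the last coordinate. For distinct $a,b,c\in S$ and any deformation, summing \eqref{eq:edge} around the triangle $abc$ gives
\[
(\lambda_{ab}-\lambda_{ca})(b-a)+(\lambda_{bc}-\lambda_{ca})(c-b)=0,
\]
so $\lambda_{ab}=\lambda_{bc}=\lambda_{ca}$. Hence all edges of the simplex have the same coefficient, and $S$ is dependent.

Now let $I$ be independent, with two distinct elements $i$ and $j$. The segments from $x_I$ to $x_{I\smallsetminus\{i\}}$ and to $x_{I\smallsetminus\{j\}}$ are edges of $\pQ_M$, because they project to edges of the cube $[0,1]^n$. They are not parallel, so these two flats pin $x_I$. By induction on $|I|$, we get $x_I\in S_{|I|-1}$. Thus $\pcl(S)$ contains every vertex, and we conclude by Theorem~\ref{thm:main} and (F2).
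\end{proof}

The step from $I\smallsetminus\{i\}$ and $I\smallsetminus\{j\}$ to $I$ is a \emph{simple extension} in the sense of~\cite[Prop.~1]{PY16}. Higashitani, Padrol and Sanyal~\cite{HPS} use a similar induction for antiblocking polytopes. Their theorem, that a $0/1$-polytope is indecomposable unless it is a product, gives another route to Lemma~\ref{lem:indec}.

\subsubsection{Not matroid polytopes}

\begin{lemma}\label{lem:distinct}
Let $M$ and $M'$ be loopless matroids on $[n]$ of rank at least $3$. Then $\pQ_M$ is not normally equivalent to a matroid polytope, and it is normally equivalent to $\pQ_{M'}$ only if $M=M'$.
\end{lemma}

\begin{proof}
By (F1) and Lemma~\ref{lem:indec}, a polytope normally equivalent to $\pQ_M$ equals $\alpha\pQ_M+t$ with $\alpha>0$. The last coordinate takes the values $-1$, $-2$ and $-3$ on the vertices of $\pQ_M$, so $\alpha\pQ_M+t$ is not a $0/1$-polytope.

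Suppose that $\alpha\pQ_M+t=\pQ_{M'}$. Each of the first $n$ coordinates has range $[0,1]$ on both $\pQ_M$ and $\pQ_{M'}$, which forces $\alpha=1$ and $t_1=\dots=t_n=0$. Hence $M$ and $M'$ have the same independent sets.
\end{proof}

\subsection{Counting the rays}

\begin{corollary}\label{cor:count}
The family in Theorem~\ref{thm:rays} has at least $n!/3!=(N-1)!/3!$ members.
\end{corollary}

\begin{proof}
For $3\leq r\leq n$, choose non-empty sets $T_{r+1},\dots,T_n\subseteq[r]$. The standard basis of $\R^r$, followed by the indicator vectors of these sets, represents a loopless matroid of rank $r$ on $[n]$. The matroid determines the sets, since $i\in T_k$ exactly when $([r]\smallsetminus\{i\})\cup\{k\}$ is independent. So the family has at least $(2^r-1)^{n-r}$ members.

By the inequality of arithmetic and geometric means,
\[
\frac{n!}{3!}=\prod_{k=4}^n k\leq\Bigl(\frac{n+4}{2}\Bigr)^{n-3}.
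\]
For $n\leq10$, this is at most $7^{n-3}$, and we take $r=3$. For $n\geq11$, take $r=\lfloor(n+3)/2\rfloor\geq7$. Then $(n+4)/2\leq r+1$ and $n-3\leq2(n-r)$, so the right-hand side is at most $(r+1)^{2(n-r)}\leq(2^r-1)^{n-r}$.
\end{proof}

\begin{remark}
For $n\geq6$, the standard construction of sparse paving matroids~\cite{Knuth,GS} shows that the family has at least $2^{\binom{n}{r}/n}$ members, where $r=\lfloor n/2\rfloor$. Group the $r$-subsets of $[n]$ by their sum modulo $n$, and let $\mathcal H$ be a largest group. Then $|\mathcal H|\geq\binom nr/n$, and each $(r-1)$-set lies in at most one member of $\mathcal H$. For any $\mathcal H'\subseteq\mathcal H$, declare independent the sets of size at most $r$ that are not in $\mathcal H'$. The augmentation axiom needs checking only for $|I|=r-1$, $|J|=r$ and $I\not\subset J$. In that case $J\smallsetminus I$ has at least two elements, and at most one of them extends $I$ to a member of $\mathcal H'$. We obtain $2^{|\mathcal H|}$ distinct loopless matroids of rank $r\geq3$.
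\end{remark}

\end{document}
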